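\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[algo2e,ruled,vlined]{algorithm2e}

\DeclareMathOperator{\inv}{\mathsf{Inv}}
\DeclareMathOperator{\cl}{\mathsf{cl}}
\DeclareMathOperator{\opn}{\mathsf{opn}}
\DeclareMathOperator{\mo}{\mathsf{mo}}
\DeclareMathOperator{\pf}{\mathsf{pf}}
\DeclareMathOperator{\pb}{\mathsf{pb}}
\DeclareMathOperator{\rk}{\mathsf{rk}}
\DeclareMathOperator{\opt}{\mathsf{opt}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\meet}{\mathbin{\overline{\cap}}}

\newtheorem{theorem}{\sffamily Theorem}
\newtheorem{proposition}[theorem]{\sffamily Proposition}
\newtheorem{definition}[theorem]{\sffamily Definition}

\title{Optimal Persistence of the Conley Index\\ in Combinatorial Dynamical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

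\begin{document}
\maketitle

\begin{abstract}
Dey, Mrozek and Slechta defined the persistence of the Conley index by intersecting index pairs that lie in a common isolating set. The resulting barcode depends on the pairs. We remove the common isolating set and determine the best that a choice of pairs can achieve. Take any sequence of isolated invariant sets of multivector fields, with an isolating block for each, such as the set itself. For each time interval, maximize the number of bars containing it over all index pairs with these blocks. We prove that these maxima are the bar counts of a single barcode, although no single choice need attain them all. This optimal barcode satisfies a min--max formula, is computable in polynomial time, and has bar counts that are stable under local changes of the blocks. A second version ranges over all index pairs in prescribed isolating sets and all pairs connecting them. If neither blocks nor isolating sets are prescribed, the maxima need not come from a barcode and are NP-hard to approximate.
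\end{abstract}

\section{Introduction}
\label{sec:intro}
Few differential equations can be solved explicitly, and those that come from applications are usually known only approximately. Conley's theory \cite{Co78} copes with both difficulties by concentrating on isolated invariant sets. Each such set carries a homological invariant, the Conley index, which survives small perturbations. When a system is known only through data, a finite model of this theory is needed. One is provided by Forman's combinatorial vector fields \cite{Fo98} and by the multivector fields that generalize them \cite{LKMW,Mr17}.

Dey, Mrozek and Slechta \cite{DMS20} showed how to follow the Conley index through a sequence of multivector fields. Their main theorem states that two index pairs in the same isolating set $N$ intersect in an index pair for the intersection of the two fields. A sequence of such pairs therefore has a zigzag barcode \cite{CdS}. The construction has two limitations. Consecutive invariant sets must share an isolating set, and the barcode depends on the index pairs. Examples in \cite{DMS20} show that a poor choice can break a bar in two, and a heuristic for enlarging the pairs is proposed there. That paper closes by asking for a stability theory, and by asking whether the choices made in its tracking algorithm can be improved.

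The theory has since grown in several directions. Conley--Morse graphs are treated in \cite{DMS22}, with prescribed index pairs in a fixed isolating set. The tracking protocol of \cite{DLMS22} follows an invariant set by continuation, and it relies on a common isolating set when continuation fails. The Conley--Morse barcode of \cite{DLS25}, for which a simpler algorithm is given in \cite{DHL26}, describes sequences of block decompositions in which consecutive decompositions are nested. To our knowledge, the amount of persistence obtainable from the best choice of index pairs has not been determined.

We determine it here. The \emph{block} of an index pair $(P,E)$ is the set $P\setminus E$. Fix arbitrary isolated invariant sets $S_1,\ldots,S_n$ and a block $W_i$ for each. No common isolating set is assumed, and the fields need not be related. For $a\le b$, let $\opt(a,b)$ be the largest number of bars containing $[a,b]$ that can be obtained by intersecting index pairs with these blocks. Different intervals may require different pairs. Our main result, Theorem~\ref{thm:main}, is that there is nevertheless one barcode with exactly $\opt(a,b)$ bars containing $[a,b]$, for all $a\le b$. It dominates every barcode that the method of \cite{DMS20} produces from the same blocks. Taking $W_i=S_i$ gives an invariant of the sequence which involves no choices. On a complex with $m$ simplices, a randomized algorithm computes it in $O(nm^3)$ field operations, which is also the cost of computing a single zigzag barcode by Gaussian elimination. A stability bound is proved in Appendix~\ref{sec:stab}.

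In Section~\ref{sec:vary} we let the blocks vary. An optimal barcode still exists if each $S_i$ comes with its own isolating set and the connecting pairs are arbitrary (Theorem~\ref{thm:all}). Two negative results mark the limits of these theorems. Optimization within the exact framework of \cite{DMS20} is NP-hard even when the blocks are fixed (Theorem~\ref{thm:sat}), so dropping the common isolating set is what makes the problem tractable. If neither blocks nor isolating sets are prescribed, an optimal barcode need not exist (Theorem~\ref{thm:free}).

Our tools come from combinatorial optimization. For one interval, the problem turns out to be an instance of Tutte's linking theorem for matroids \cite{Tu65}. To treat all intervals at once, we replace each binary choice by an indeterminate weight. This step borrows from algebraic algorithms for matroid intersection (see \cite{Ha09}) and from the description of electrical networks by Lagrangian relations \cite{BF18}.

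\section{Preliminaries}
\label{sec:prelim}
Throughout, $K$ is a simplicial complex with $m$ simplices and face relation $\le$. Homology has coefficients in a fixed finite field $k$. Barcodes are taken in one dimension $p$ at a time.

\subsection{Multivector Fields}
For $X\subseteq K$, let $\cl(X)$ and $\opn(X)$ be the sets of all faces and all cofaces of simplices in $X$, and let $\mo(X)=\cl(X)\setminus X$. The set $X$ is \emph{closed} if $X=\cl(X)$ and \emph{convex} if $X=\cl(X)\cap\opn(X)$. A \emph{multivector field} $\V$ is a partition of $K$ into convex sets, called multivectors. As in \cite{DMS20,DLMS22}, these need not be connected. We write $[\sigma]$ for the multivector containing $\sigma$. The \emph{intersection field} $\V_1\meet\V_2$ consists of the nonempty sets $V_1\cap V_2$ with $V_i\in\V_i$. To \emph{cut} a multivector $V$ along a closed set $Q$ is to replace it by the nonempty sets among $V\cap Q$ and $V\setminus Q$, both of which are convex.

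A \emph{pair} $\bP=(P,E)$ consists of closed sets $E\subseteq P$. Inclusions and intersections of pairs are taken componentwise. The relative chain complex of $\bP$ depends only on the convex set $W=P\setminus E$, and we also denote its homology by $H(W)$. We have $H_p(\bP)=Z(\bP)/G(\bP)$, where
\[
Z(\bP)=\{z\in C_p(P)\mid \partial z\in C_{p-1}(E)\},\qquad G(\bP)=\partial C_{p+1}(P)+C_p(E).
\]
A multivector $V$ is \emph{critical} if $H(V)\neq0$ and \emph{regular} otherwise.

Put $F_\V(\sigma)=\cl(\sigma)\cup[\sigma]$. A \emph{path} is a finite sequence of simplices with $\sigma_{j+1}\in F_\V(\sigma_j)$, and a \emph{solution} is a bi-infinite one. A solution is \emph{essential} if no forward or backward tail of it lies in a single regular multivector. The set $\inv(X)$ is the union of the essential solutions contained in $X$, and $S$ is \emph{invariant} if $\inv(S)=S$. A closed set $N$ \emph{isolates} an invariant set $S$ if $F_\V(S)\subseteq N$ and every path in $N$ with both ends in $S$ lies in $S$. The sets $\pf_N(X)$ and $\pb_N(X)$ consist of the simplices on paths in $N$ that start in $X$ and that end in $X$, respectively.

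\subsection{Index Pairs and Blocks}
\begin{definition}[\cite{LKMW,DMS20}]
A pair $(P,E)$ is an \emph{index pair} for an isolated invariant set $S$ if
\[
F_\V(E)\cap P\subseteq E,\qquad F_\V(P\setminus E)\subseteq P,\qquad \inv(P\setminus E)=S.
\]
If $N$ isolates $S$, then an index pair with $P\subseteq N$ is an \emph{index pair in $N$} if moreover $F_\V(P)\cap N\subseteq P$ and $F_\V(E)\cap N\subseteq E$.
\end{definition}

All index pairs for $S$ have isomorphic homology \cite{LKMW}, called the \emph{Conley index} of $S$. The default choice in \cite{DMS20} is the push forward pair $(\pf_N(\cl(S)),\pf_N(\mo(S)))$, for which $P\setminus E=S$.

Following \cite{DLS25}, a \emph{block} is a convex union of multivectors, and $W$ is a block \emph{for} $\inv(W)$. We include proofs of the following standard facts.

\begin{proposition}
\label{prop:block}
A pair $(P,E)$ is an index pair if and only if $W=P\setminus E$ is a block. If a block $W$ has $\inv(W)=\emptyset$, then $H(W)=0$.
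\end{proposition}
\begin{proof}
Since $P$ and $E$ are closed, the two inclusions in the definition say exactly that a multivector meeting $W$ lies in $W$. Suppose that they hold. A path in $P$ cannot leave $E$, so a path in $P$ with both ends in $\inv(W)$ lies in $W$. Attaching tails of essential solutions to its ends shows that it lies in $\inv(W)$. Hence $P$ isolates $\inv(W)$.

If $\inv(W)=\emptyset$, then all multivectors in $W$ are regular and no closed path in $W$ meets two of them. They can therefore be ordered so that every initial union is closed in $W$. The long exact sequences of this filtration give $H(W)=0$.
\end{proof}

For a block $W$, put
\[
\hat E=K\setminus\opn(W),\qquad \hat P=\hat E\cup W,\qquad \hat\bP(W)=(\hat P,\hat E).
\]
The set $\hat E$ is the largest closed set disjoint from $W$, and $\hat P$ is closed because $W$ is convex. Hence the index pairs with block $W$ are exactly the pairs
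\begin{equation}
\label{eq:pairs}
(P,P\cap\hat E)\quad\text{with $P$ closed and }\cl(W)\subseteq P\subseteq\hat P .
\end{equation}
The inclusion of any of them in $\hat\bP(W)$ is the identity on relative chains.

\subsection{Counting Bars}
We consider zigzag modules of finite-dimensional vector spaces of the form
\begin{equation}
\label{eq:module}
H_1\xleftarrow{\alpha_1}Z_1\xrightarrow{\beta_1}H_2\xleftarrow{\alpha_2}\cdots\xrightarrow{\beta_{n-1}}H_n .
\end{equation}
Such a module is a direct sum of interval modules \cite{CdS}. We record a summand by the interval of times $i$ for which it is nonzero at $H_i$, and we discard it if this interval is empty. The resulting multiset of \emph{bars} is the \emph{barcode}. Let $\rk(a,b)$ be the number of bars containing $[a,b]$. These numbers determine the barcode, since $[a,b]$ has multiplicity
\begin{equation}
\label{eq:mobius}
\rk(a,b)-\rk(a-1,b)-\rk(a,b+1)+\rk(a-1,b+1).
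\end{equation}

A \emph{thread} over $[a,b]$ is a tuple $(h_a,z_a,h_{a+1},\ldots,z_{b-1},h_b)$ with $\alpha_iz_i=h_i$ and $\beta_iz_i=h_{i+1}$. Once $[a,b]$ is fixed, we write $L$ for the space of threads, $A$ for the subspace $h_a=0$, and $B$ for the subspace $h_b=0$. The next formula is a form of the generalized rank of \cite{KM21}.

\begin{proposition}
\label{prop:count}
We have $\rk(a,b)=\dim L/(A+B)$. This number depends only on the image of $L$ in $H_a\oplus H_b$.
\end{proposition}
\begin{proof}
Both sides are additive, so consider an interval module. If it is nonzero at $H_a$ and at $H_b$, then $\dim L=1$ and $A=B=0$. Otherwise $A=L$ or $B=L$. The last assertion holds because the map $L\to H_a\oplus H_b$ has kernel $A\cap B$.
\end{proof}

A \emph{filtration} is a sequence of pairs
\begin{equation}
\label{eq:filt}
\bP_1\supseteq\bQ_1\subseteq\bP_2\supseteq\cdots\subseteq\bP_n ,
\end{equation}
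and its barcode is that of its homology module. By Proposition~\ref{prop:count}, we may compute it from \eqref{eq:module} with $H_i=H_p(\bP_i)$ and $Z_i=Z(\bQ_i)$. We call $\bQ_i=(Q_i,D_i)$ the \emph{connecting pairs}.

\section{Optimal Conley Index Persistence}
\label{sec:opt}
By \cite[Theorem 10]{DMS20}, two index pairs in the same set $N$, under $\V_1$ and $\V_2$, intersect in an index pair under $\V_1\meet\V_2$. We begin with the elementary observation that $N$ is needed only to keep multivectors from being cut.

\begin{proposition}
\label{prop:intersect}
Let $\bP_1,\bP_2$ be index pairs under $\V_1,\V_2$, with blocks $W_1,W_2$. Let $\mathcal U$ be obtained from $\V_1\meet\V_2$ by cutting each multivector contained in $W_1\cup W_2$ along $P_1\cap P_2$. Then $\bP_1\cap\bP_2$ is an index pair under $\mathcal U$. If $\bP_1$ and $\bP_2$ are index pairs in the same set $N$, then $\mathcal U=\V_1\meet\V_2$.
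\end{proposition}
\begin{proof}
The set $W_1\cup W_2$ is a union of multivectors of $\V_1\meet\V_2$. Hence
\[
(P_1\cap P_2)\setminus(E_1\cap E_2)=(P_1\cap P_2)\cap(W_1\cup W_2)
\]
is a union of multivectors of $\mathcal U$, and Proposition~\ref{prop:block} applies. Suppose that both pairs are in $N$. A multivector of $\V_1\meet\V_2$ contained in $W_1$ lies in $P_1\subseteq N$. If it meets $P_2$, then it lies in $F_{\V_2}(P_2)\cap N\subseteq P_2$. So it is not divided. The same holds for $W_2$.
\end{proof}

Now let $S_1,\ldots,S_n$ be arbitrary isolated invariant sets under $\V_1,\ldots,\V_n$, and let $W_i$ be a block for $S_i$.

\begin{definition}[Intersection Filtration]
An \emph{intersection filtration} for $W_1,\ldots,W_n$ is a filtration \eqref{eq:filt} in which $\bP_i=\hat\bP(W_i)$ and each $\bQ_i$ is the intersection of an index pair with block $W_i$ and an index pair with block $W_{i+1}$.
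\end{definition}

By Proposition~\ref{prop:intersect}, every homology group in such a filtration is a Conley index. The pairs with block $W_i$ used for $\bQ_{i-1}$ and for $\bQ_i$ may differ. By \eqref{eq:pairs}, the module obtained by intersecting consecutive members of any sequence of index pairs is that of an intersection filtration. This covers \cite[Section 3]{DMS20}. It also covers any zigzag of nested index pairs, and it covers \cite[Section 4]{DMS20} if the three pairs used there for each $S_i$ are listed in turn.

\begin{theorem}
\label{thm:main}
There is a unique barcode with the following property. For all $a\le b$, the number of its bars containing $[a,b]$ is the maximum of $\rk(a,b)$ over all intersection filtrations for $W_1,\ldots,W_n$. Moreover:
\begin{enumerate}
\item This barcode, together with a maximizing filtration for each $[a,b]$, can be computed deterministically in time polynomial in $n$ and $m$.
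\item The barcode can be computed with error probability at most $\varepsilon$ by $O(nm^3)$ operations in a finite extension of $k$ having at least $n^3m/\varepsilon$ elements.
\end{enumerate}
\end{theorem}

We call it the \emph{optimal barcode} of $W_1,\ldots,W_n$. Before proving the theorem, we check that maximizing does not link unrelated features. The set $W_i\cap W_{i+1}$ is a block of the uncut field $\V_i\meet\V_{i+1}$, and its Conley index bounds the number of bars that pass from time $i$ to time $i+1$.

\begin{proposition}
\label{prop:sound}
Every intersection filtration satisfies $\rk(i,i+1)\le\dim H_p(W_i\cap W_{i+1})$. In particular, if a bar of the optimal barcode contains $[i,i+1]$, then $W_i\cap W_{i+1}$ contains an essential solution of $\V_i\meet\V_{i+1}$.
\end{proposition}
\begin{proof}
Write $\bQ_i=(Q,D)=(P,E)\cap(P',E')$, so that $L=Z(Q,D)$ and $W_i\cap W_{i+1}=Q\setminus(E\cup E')$. Let $z$ be in the kernel of the natural map $L\to H_p(W_i\cap W_{i+1})$. Then $z=\partial c+y+y'$ for chains $c$ in $Q$, $y$ in $Q\cap E$ and $y'$ in $Q\cap E'$. The chain $\partial y=\partial z-\partial y'$ lies in both $E$ and $E'$, so $y,y'\in L$. Now $\partial c+y\in A$ and $y'\in B$. Thus the kernel lies in $A+B$, which gives the inequality. The last claim follows from Proposition~\ref{prop:block}.
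\end{proof}

\subsection{Ranges of Filtrations}
We prove Theorem~\ref{thm:main} in a more general form, which is used again in Section~\ref{sec:vary}.

\begin{definition}[Range]
Fix pairs $\bP_1,\ldots,\bP_n$ and pairs $\bQ_i^-\subseteq\bQ_i^+\subseteq\bP_i\cap\bP_{i+1}$. The associated \emph{range} is the set of filtrations \eqref{eq:filt} with $\bQ_i^-\subseteq\bQ_i\subseteq\bQ_i^+$ for all $i$. We write $\opt(a,b)$ for the maximum of $\rk(a,b)$ over the range.
\end{definition}

\begin{proposition}
\label{prop:range}
Consider the range given by $\bP_i=\hat\bP(W_i)$ and
\[
\bQ_i^+=(\hat P_i\cap\hat P_{i+1},\hat D_i),\qquad
\bQ_i^-=\big(\hat D_i\cup(\cl(W_i)\cap\cl(W_{i+1})),\hat D_i\big),
\]
where $\hat D_i=\hat E_i\cap\hat E_{i+1}$. Every member of this range is an intersection filtration, and every intersection filtration has the same module as some member.
\end{proposition}
\begin{proof}
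Let $(Q,\hat D_i)$ lie between the bounds. By \eqref{eq:pairs}, the sets $Q\cup\cl(W_i)$ and $Q\cup\cl(W_{i+1})$ define index pairs with blocks $W_i$ and $W_{i+1}$. Their intersection is $(Q,\hat D_i)$. Conversely, by \eqref{eq:pairs} an intersection of such index pairs has the form $(Q,Q\cap\hat D_i)$ with $\cl(W_i)\cap\cl(W_{i+1})\subseteq Q\subseteq\hat P_i\cap\hat P_{i+1}$. Enlarging it to $(Q\cup\hat D_i,\hat D_i)$ does not change the relative chains.
\end{proof}

Fix a range. From now on, \eqref{eq:module} denotes the module with $H_i=H_p(\bP_i)$ and $Z_i=Z(\bQ_i^+)$. A \emph{switch} at step $i$ is either a $p$-simplex of $Q_i^+\setminus Q_i^-$ or a $(p-1)$-simplex of $D_i^+\setminus D_i^-$. Let $\Sigma_i$ be the set of these switches, so that $|\Sigma_i|\le m$. Switches at different steps are regarded as distinct. Each $s\in\Sigma_i$ defines a functional $\phi_s$ on $Z_i$: it sends $z$ to the coefficient of $s$ in $z$ or in $\partial z$, according to the dimension of $s$.

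Given $[a,b]$, put $\Sigma=\Sigma_a\sqcup\cdots\sqcup\Sigma_{b-1}$ and view the $\phi_s$ as functionals on $L$. For a subspace $U\subseteq L$ and $J\subseteq\Sigma$, let
\[
U_J=\{\ell\in U\mid\phi_s(\ell)=0\text{ for all }s\in J\}.
\]
Although the connecting pairs must be closed, the switches can be set independently.

\begin{proposition}
\label{prop:switch}
The values of $\rk(a,b)$ on the range are exactly the numbers $\dim L_J/(A_J+B_J)$ with $J\subseteq\Sigma$.
\end{proposition}
\begin{proof}
Given a filtration, let $J$ consist of the $p$-dimensional switches missing from $Q_i$ and the $(p-1)$-dimensional switches missing from $D_i$, for $a\le i<b$. Then $Z(\bQ_i)$ is the common kernel of the $\phi_s$ with $s\in J\cap\Sigma_i$. Hence the threads of the filtration form $L_J$, and Proposition~\ref{prop:count} applies.

Conversely, given $J$, let $X_i$ and $Y_i$ be the sets of switches in $\Sigma_i\setminus J$ of dimensions $p$ and $p-1$. Put $D_i=D_i^-\cup\cl(Y_i)$ and $Q_i=Q_i^-\cup\cl(X_i\cup Y_i)$. These pairs lie between the bounds. Taking closures adds no further $p$-simplex to $Q_i$ and no further $(p-1)$-simplex to $D_i$. So the set of missing switches is $J$.
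\end{proof}

\subsection{The Best Choice for One Interval}
Edmonds' matroid intersection theorem \cite[Chapter 41]{Sch03} concerns two matroids on a set $\Sigma$, with rank functions $r_1$ and $r_2$. It states that the largest size of a common independent set is the minimum of $r_1(X)+r_2(Y)$ over partitions $\Sigma=X\sqcup Y$. A largest such set can be found in polynomial time.

We use the matroids represented by the restrictions of the $\phi_s$ to $A$ and to $B$. Their rank functions are $\dim A-\dim A_X$ and $\dim B-\dim B_Y$. Let $\tau$ be the largest size of a common independent set. In view of Proposition~\ref{prop:switch}, the first equality below is the linear case of Tutte's linking theorem \cite{Tu65}. We derive it from Edmonds' theorem because we also need the second.

\begin{theorem}
\label{thm:minmax}
For every range and all $a\le b$,
\[
\opt(a,b)=\min_{\Sigma=X\sqcup Y}\dim\frac{L}{A_X+B_Y}
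=\dim L-\dim A-\dim B+\tau+\dim(A\cap B)_\Sigma .
\]
Every largest common independent set $J$ gives a maximizing filtration.
\end{theorem}
\begin{proof}
Take any $J$ and any partition. Suppose that $\ell=x+y\in L_J$ with $x\in A_X$ and $y\in B_Y$. For $s\in J$, the functional $\phi_s$ vanishes on $\ell$ and on one of $x,y$, hence on both. Thus $L_J\cap(A_X+B_Y)\subseteq A_J+B_J$, and so
\begin{equation}
\label{eq:weak}
\dim L_J/(A_J+B_J)\le\dim L/(A_X+B_Y).
\end{equation}
Now let $J$ be a common independent set of size $\tau$, and choose the partition so that $\tau=\dim A-\dim A_X+\dim B-\dim B_Y$. Since $A_X\cap B_Y=(A\cap B)_\Sigma$, the right side of \eqref{eq:weak} is the last expression in the theorem. The left side is
\[
(\dim L-\tau)-(\dim A-\tau)-(\dim B-\tau)+\dim(A\cap B)_J,
\]
which is at least as large. Hence equality holds in \eqref{eq:weak}.
\end{proof}

The maximizing filtration depends on the interval. Let $K$ be the complex in Figure~\ref{fig:ex}, and let every field consist of singletons. Every convex set is then an isolated invariant set. Take $p=1$ and
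\[
W_1=\{ox,oyu\},\quad W_2=\{o,ox,oy,ou\},\quad W_3=\{ox,oy\},\quad W_4=\{oy,oxu\}.
\]
The switches of the range in Proposition~\ref{prop:range} are the $p$-simplices of one block that are comparable with no simplex of the neighboring block. Here the only switch is $ou$, at step $2$. Orient the edges away from $o$. The coefficients of $ox$ and $oy$ identify both $H_1(W_2)$ and $H_1(W_3)$ with $k^2$, and the outer steps project to the first and the second coordinate. If $ou$ is present, the middle step is the identity and the barcode is $\{[1,3],[2,4]\}$. If it is absent, the middle step identifies only the lines spanned by $(1,-1)$, and the barcode is $\{[1,4],[2,2],[3,3]\}$. So $\opt(2,3)=2$ and $\opt(1,4)=1$ are not attained together. The function $\opt$ counts the bars of a third barcode, $\{[1,4],[2,3]\}$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}
\filldraw[fill=gray!20] (0,0)--(-1.1,0.8)--(0,1.6)--(1.1,0.8)--cycle;
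\draw (0,0)--(0,1.6);
\node[below] at (0,0) {$o$};
\node[above] at (0,1.6) {$u$};
\node[left] at (-1.1,0.8) {$x$};
\node[right] at (1.1,0.8) {$y$};
\foreach \xo/\lo/\hi/\yy in {2.2/1/3/1.3,2.2/2/4/0.9,5.9/1/4/1.3,5.9/2/2/0.9,5.9/3/3/0.9,9.6/1/4/1.3,9.6/2/3/0.9}
  {\fill[blue!70] ({\xo+0.7*\lo-0.27},\yy) rectangle ({\xo+0.7*\hi+0.27},{\yy+0.22});}
\foreach \xo in {2.2,5.9,9.6}
  {\foreach \tm in {1,2,3,4} {\node at ({\xo+0.7*\tm},0.45) {\small $\tm$};}}
\node at (3.95,-0.2) {\small $ou$ present};
\node at (7.65,-0.2) {\small $ou$ absent};
\node at (11.35,-0.2) {\small optimal};
\end{tikzpicture}
\caption{A complex, the two barcodes of its intersection filtrations, and the optimal barcode, which differs from both.}
\label{fig:ex}
\end{figure}

\subsection{One Barcode for All Intervals}
We now construct a single module that records every value of $\opt$. Think of a switch as a wire that is either broken or closed. We replace it by a resistor, and keep track of both voltages and currents.

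Let $\mathbb F$ be an extension of $k$, extend all scalars to $\mathbb F$, and give each switch a weight $w_s\in\mathbb F$. Define symmetric bilinear forms on the spaces $Z_i$ by
\[
q_i(z,z')=\sum_{s\in\Sigma_i}w_s\,\phi_s(z)\,\phi_s(z').
\]

\begin{definition}[Weighted Module]
The \emph{weighted module} of the range has the spaces
\[
\tilde H_i=H_i\oplus H_i^*,\qquad
\tilde Z_i=\{(z,\xi,\eta)\in Z_i\oplus H_i^*\oplus H_{i+1}^*\mid q_i(z,\cdot)=\eta\beta_i-\xi\alpha_i\},
\]
and the maps that send $(z,\xi,\eta)$ to $(\alpha_iz,\xi)\in\tilde H_i$ and to $(\beta_iz,\eta)\in\tilde H_{i+1}$.
\end{definition}

Fix $a<b$, and let $q=q_a+\cdots+q_{b-1}$, viewed as a form on $L$. Let $t$ be the rank of $q$ on $A\times B$, and let
\[
\nu=\dim\{\ell\in A\cap B\mid q(\ell,L)=0\}.
\]

\begin{proposition}
\label{prop:weighted}
For any weights, the number of bars of the weighted module that contain $[a,b]$ is $2(\dim L-\dim A-\dim B+t+\nu)$.
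\end{proposition}
\begin{proof}
A thread of the weighted module consists of a thread $\ell\in L$ and functionals $\xi_a,\ldots,\xi_b$ such that
\begin{equation}
\label{eq:kirchhoff}
q_i(z_i,\cdot)=\xi_{i+1}\beta_i-\xi_i\alpha_i\qquad(a\le i<b).
\end{equation}
We claim that forgetting the interior functionals maps these threads onto
\[
\mathcal L=\{(\ell,\xi_a,\xi_b)\mid q(\ell,\ell')=\xi_b(h_b')-\xi_a(h_a')\text{ for all }\ell'\in L\},
\]
where primes denote the components of $\ell'$. Evaluating \eqref{eq:kirchhoff} on $\ell'$ and summing shows that the image lies in $\mathcal L$. For the converse, identify $L$ with the kernel of
\[
\Theta:\bigoplus_{a\le i<b}Z_i\to\bigoplus_{a<i<b}H_i,\qquad
\Theta(z')=(\beta_{i-1}z'_{i-1}-\alpha_iz'_i)_i .
\]
For $(\ell,\xi_a,\xi_b)\in\mathcal L$, the functional
\[
z'\mapsto\sum_i q_i(z_i,z'_i)-\xi_b(\beta_{b-1}z'_{b-1})+\xi_a(\alpha_az'_a)
\]
vanishes on $\ker\Theta$. It therefore equals $\sum_{a<i<b}\xi_i(\Theta(z')_i)$ for some $\xi_i\in H_i^*$. Restricting this identity to each $Z_i$ gives \eqref{eq:kirchhoff} and proves the claim.

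By Proposition~\ref{prop:count}, the number we seek is $\dim\mathcal L/(\mathcal A+\mathcal B)$, where $\mathcal A$ is given by $h_a=0$, $\xi_a=0$ and $\mathcal B$ by $h_b=0$, $\xi_b=0$. We compute each dimension by projecting to $L$. Put $d_a=\dim H_a$, $d_b=\dim H_b$ and $c=\dim(A\cap B)$.

A thread $\ell$ lifts to $\mathcal L$ exactly when $q(\ell,A\cap B)=0$. This imposes $c-\nu$ independent conditions. Two lifts differ by a functional on $H_a\oplus H_b$ that vanishes on the image of $L$, and this image has dimension $\dim L-c$. Hence
\[
\dim\mathcal L=(\dim L-c+\nu)+(d_a+d_b-\dim L+c)=d_a+d_b+\nu .
\]
Similarly, $\ell$ lifts to $\mathcal A$ exactly when $\ell\in A$ and $q(\ell,B)=0$. Two lifts differ by a functional on $H_b$ that vanishes on the image of $L$. Together with the symmetric statement for $\mathcal B$, this gives
\begin{align*}
\dim\mathcal A&=(\dim A-t)+(d_b-\dim L+\dim B),\\
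\dim\mathcal B&=(\dim B-t)+(d_a-\dim L+\dim A).
\end{align*}
Finally, $\dim(\mathcal A\cap\mathcal B)=\nu$. Substituting these four values proves the formula.
\end{proof}

\begin{theorem}
\label{thm:generic}
For every range, there is a unique barcode having $\opt(a,b)$ bars that contain $[a,b]$, for all $a\le b$. If the weights are independent indeterminates over $k$, then the barcode of the weighted module is this barcode with every bar taken twice.
\end{theorem}
\begin{proof}
Choose bases of $A$ and $B$ over $k$, and let $M_A$ and $M_B$ be the matrices whose columns represent the restrictions of the $\phi_s$. The matrix of $q$ on $A\times B$ is $M_A\operatorname{diag}(w)M_B^{T}$. By the Cauchy--Binet formula, its minor with row set $R$ and column set $R'$ is
\[
\sum_{J\subseteq\Sigma,\ |J|=|R|}\det M_A[R,J]\,\det M_B[R',J]\prod_{s\in J}w_s .
\]
The monomials are distinct. So a nonzero minor of order $r$ exists exactly when there is a common independent set of size $r$. Hence $t=\tau$.

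The same argument shows that $q$ has rank $\dim(A\cap B)-\dim(A\cap B)_\Sigma$ on $(A\cap B)\times(A\cap B)$. This gives $\nu\le\dim(A\cap B)_\Sigma$, and the reverse inequality holds for any weights.

By Proposition~\ref{prop:weighted} and Theorem~\ref{thm:minmax}, the weighted module has $2\opt(a,b)$ bars containing $[a,b]$ when $a<b$. This also holds when $a=b$, because $\dim\tilde H_a=2\dim H_a$. By \eqref{eq:mobius}, all its multiplicities are even. Halving them gives the required barcode, which is unique by \eqref{eq:mobius}.
\end{proof}

\subsection{Computing the Optimal Barcode}
Random weights can take the place of the indeterminates. This gives Algorithm~\ref{alg:opt}.

\begin{algorithm2e}[htbp]
\SetAlgoLined
\KwIn{A range of filtrations and a finite extension $\mathbb F$ of $k$.}
\KwOut{The barcode of Theorem~\ref{thm:generic}, with high probability.}
\For{$i\gets1$ \KwTo $n-1$}{
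  compute bases of $H_i$, $Z_i$, $H_{i+1}$ and the matrices of $\alpha_i$, $\beta_i$\;
  choose $w_s\in\mathbb F$ independently and uniformly for $s\in\Sigma_i$\;
  compute $\tilde Z_i$ and its maps to $\tilde H_i$ and $\tilde H_{i+1}$\;
}
\Return{the barcode of the weighted module, with multiplicities halved}
\caption{Computing the optimal barcode}
\label{alg:opt}
\end{algorithm2e}

\begin{proposition}
\label{prop:alg}
Algorithm~\ref{alg:opt} uses $O(nm^3)$ field operations and errs with probability at most $n^3m/|\mathbb F|$. The barcode and a maximizing filtration for each interval can also be computed deterministically in polynomial time.
\end{proposition}
\begin{proof}
All spaces in the weighted module have dimension at most $3m$. Each step of the loop takes a bounded number of Gaussian eliminations, and so does each step of the decomposition algorithm of \cite{CdS}.

For each $a<b$, the proof of Theorem~\ref{thm:generic} uses only the ranks of two matrices. Substituting values for the weights cannot raise these ranks. It preserves them if one chosen minor of each matrix remains nonzero. There are at most $n^2$ such minors in all, each of degree at most $nm$. By the Schwartz--Zippel lemma \cite{Sz80}, their product vanishes at a random point with probability at most $n^3m/|\mathbb F|$.

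For the deterministic algorithm, compute $L$, $A$ and $B$ for each interval and find a largest common independent set. Theorem~\ref{thm:minmax} gives $\opt(a,b)$, the proof of Proposition~\ref{prop:switch} gives a filtration, and \eqref{eq:mobius} gives the barcode.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:generic} and Proposition~\ref{prop:alg} to the range of Proposition~\ref{prop:range}.
\end{proof}

\section{Varying the Blocks}
\label{sec:vary}
The noise-resilient pairs of \cite{DMS20} are obtained by adding regular multivectors to the block, within a collar of width $\delta$. Theorem~\ref{thm:main} applies to each choice of $\delta$ separately. In this section we optimize over the blocks as well.

\subsection{All Index Pairs in Given Isolating Sets}
Let $N$ isolate $S$. Call $\sigma\in N\setminus S$ an \emph{obstacle} if $[\sigma]\not\subseteq N$, or $[\sigma]$ is critical, or $\sigma$ lies on a closed path in $N$ that meets two multivectors. Let $X$ be the set of obstacles in $\pb_N(S)$, and put
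\[
P^+=N\setminus\pb_N(X),\qquad E^+=N\setminus\pb_N(S).
\]

\begin{proposition}
\label{prop:largest}
The pair $(P^+,E^+)$ is an index pair for $S$ in $N$. It contains every index pair for $S$ in $N$, and each of these inclusions induces an isomorphism in homology.
\end{proposition}
\begin{proof}
A path in $N$ can leave neither $P^+$ nor $E^+$. In particular both sets are closed, and clearly $E^+\subseteq P^+$. The set $W^+=P^+\setminus E^+$ contains no obstacle, and it contains $S$ because $N$ isolates $S$. Hence $F_\V(W^+)\subseteq N$, and so $F_\V(W^+)\subseteq P^+$. Each tail of an essential solution in $W^+$ either visits a critical multivector or contains a closed path meeting two multivectors. As there are no obstacles in $W^+$, each tail meets $S$. By isolation, the solution lies in $S$. This proves the first claim.

Let $(P,E)$ be an index pair for $S$ in $N$, with block $W$. A multivector meeting $W$ lies in $W$, and so does a closed path in $N$ that meets $W$. Since $\inv(W)=S$, there is no obstacle in $W$. Paths in $N$ cannot leave $E$, and $E\cap S=\emptyset$, so $E\subseteq E^+$. It follows that $P=W\cup E$ misses $X$. Paths in $N$ cannot leave $P$, so $P\subseteq P^+$.

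Factor the inclusion as
\[
(P,E)\subseteq(P,P\cap E^+)\subseteq(P\cup E^+,E^+)\subseteq(P^+,E^+).
\]
The middle map is an excision. The outer maps belong to long exact sequences whose third terms are $H(W\cap E^+)$ and $H(W^+\setminus P)$. Both of these sets are blocks that miss $S$ and lie in a block for $S$. Their invariant parts are therefore empty, and their homology vanishes by Proposition~\ref{prop:block}.
\end{proof}

\begin{theorem}
\label{thm:all}
Let $N_i$ isolate $S_i$ under $\V_i$, with no relation assumed among the sets $N_i$. Consider all filtrations \eqref{eq:filt} in which $\bP_i$ is an index pair for $S_i$ in $N_i$, and $\bQ_i$ is an index pair under some common refinement of $\V_i$ and $\V_{i+1}$. All conclusions of Theorem~\ref{thm:main} hold for this class in place of the intersection filtrations.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:block}, any pair $(Q,D)$ is an index pair under the field obtained by cutting all multivectors of $\V_i\meet\V_{i+1}$ along $Q$ and $D$. By Proposition~\ref{prop:largest}, we may replace each $\bP_i$ by the largest pair $\bP_i^+$ without changing the barcode. The class thus reduces to the range with $\bQ_i^-=(\emptyset,\emptyset)$ and $\bQ_i^+=\bP_i^+\cap\bP_{i+1}^+$. Each $\bP_i^+$ is found in $O(m^3)$ steps, using Gaussian elimination to test criticality and graph search for the rest. Now apply Theorem~\ref{thm:generic} and Proposition~\ref{prop:alg}.
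\end{proof}

With $N_i=N$, this barcode dominates those of \cite[Section 3]{DMS20} for all index pairs in $N$, and hence for all $\delta$ at once. The class is a generous one. A connecting pair may join distant invariant sets by running through the sets $E_i$, so Proposition~\ref{prop:sound} does not extend to it. Theorem~\ref{thm:all} gives the exact limit of what filtrations through these index pairs can detect.

\subsection{Limits of Optimization}
We first show that one cannot optimize efficiently while keeping the common isolating set, unless $\mathrm P=\mathrm{NP}$.

\begin{theorem}
\label{thm:sat}
Given sets $S_1,S_2$ isolated by $N$ under $\V_1,\V_2$, it is NP-complete to decide whether they have index pairs $\bP_1,\bP_2$ in $N$ such that $\bP_1\supseteq\bP_1\cap\bP_2\subseteq\bP_2$ has a bar $[1,2]$ in dimension one. This holds even if $\dim K=2$, all multivectors are connected, and $S_i$ is the only block for $S_i$.
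\end{theorem}
\begin{proof}
The pairs are a certificate that can be checked in polynomial time. For hardness, take a nonempty 3-SAT formula in the variables $x_1,\ldots,x_r$. Build a graph $\Gamma$ from vertices $v_0,\ldots,v_r$ and an edge $e=v_rv_0$ as follows. For each literal $y\in\{x_j,\bar x_j\}$, add a path $v_{j-1}u_yv_j$. For each occurrence of a literal $y$ in a clause $c$, attach a cycle $\lambda_{c,y}$ of length three at the vertex $u_{\bar y}$. Let $\theta_j$ be the cycle formed by the two paths from $v_{j-1}$ to $v_j$. Let $\gamma$ be the cycle formed by $e$ and the paths of the positive literals. The cycles $\gamma$, $\theta_j$ and $\lambda_{c,y}$ form a basis of $H_1(\Gamma)$.

Attach discs along closed edge walks of polynomial length that represent
\begin{equation}
\label{eq:relations}
\theta_j\quad\text{for each }j,\qquad\qquad \gamma-\sum_{y\in c}\lambda_{c,y}\quad\text{for each clause }c.
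\end{equation}
Triangulate the discs using new interior vertices only. Join one interior vertex of each disc to a further new vertex, and call the result $K$. The kernel of $H_1(\Gamma)\to H_1(K)$ is spanned by \eqref{eq:relations}.

Let $V_y$ consist of $u_y$, its two path edges, and the cycles attached at $u_y$. The field $\V_1$ consists of $\{e\}$, the singletons $\{v_j\}$, the sets $V_y$, and $T=K\setminus\Gamma$. All of these are connected. They are also critical, since $H_1(V_y)\ne0$ and $H_2(T)\ne0$. Let $\V_2=\{K\}$, $S_1=\{e\}$ and $S_2=N=K$. Then $N$ isolates both sets, and $S_i$ is the only block for $S_i$.

Necessarily $\bP_2=(K,\emptyset)$ and $\bP_1=(P,P\setminus\{e\})$, where $P$ is a closed union of multivectors. Since $e\in\cl(T)$ and $P\setminus\{e\}$ is closed, we have $P\subseteq\Gamma$. Conversely, every closed union of multivectors with $e\in P\subseteq\Gamma$ gives an index pair in $N$. Put $\Lambda=\{y\mid V_y\subseteq P\}$; every set of literals occurs as some $\Lambda$. The intersection of the pairs is $(P,\emptyset)$. So $L=H_1(P)$, the subspace $A$ consists of the cycles avoiding $e$, and $B$ is the kernel of $H_1(P)\to H_1(K)$. A bar $[1,2]$ exists exactly when $L\neq A+B$.

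We have $L\ne A$ exactly when $\Lambda$ contains a literal of every variable. Assume this. Then $A$ is spanned by some of the $\theta_j$ and by the cycles $\lambda_{c,y}$ with $\bar y\in\Lambda$. The quotient $L/A$ is spanned by a cycle congruent to $\gamma$ modulo the $\theta_j$. If some clause has $\bar y\in\Lambda$ for all its literals $y$, then \eqref{eq:relations} gives $L=A+B$. Otherwise, choose in each clause $c$ one literal $y$ with $\bar y\notin\Lambda$. Consider the functional that equals $1$ on $\gamma$ and on the chosen $\lambda_{c,y}$, and $0$ on the other basis cycles. It vanishes on $A$ and on \eqref{eq:relations}, but not on $L$. Hence $L\ne A+B$.

Thus a bar exists exactly when $\Lambda$ contains a literal of every variable and every clause has a literal whose negation is outside $\Lambda$. The true literals of a satisfying assignment form such a set. Conversely, given such a set, making one literal of $\Lambda$ true for each variable satisfies the formula.
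\end{proof}

The strongest conceivable version of Theorems~\ref{thm:main} and~\ref{thm:all} would range over all index pairs for the sets $S_i$, with neither blocks nor isolating sets prescribed. That statement is false.

\begin{theorem}
\label{thm:free}
Let $\mu(a,b)$ be the maximum of $\rk(a,b)$ in dimension one over either of the following classes:
\begin{enumerate}
\item the intersection filtrations for all choices of blocks for $S_1,\ldots,S_n$;
\item all filtrations \eqref{eq:filt} in which $\bP_i$ is an index pair for $S_i$.
\end{enumerate}
Then $\mu$ need not count the bars of any barcode. Moreover, it is NP-hard to approximate $\mu(1,2)$ within any constant factor.
\end{theorem}
\begin{proof}
Let $\Gamma$ be a graph with vertices $1,\ldots,r$. For each $j$, form a complex $K_j$ from a cycle $O_j$ of length three by attaching a triangle $t_j$, with a new vertex, along an edge $g_j$ of $O_j$. Let $e_j$ be another edge of $t_j$. For each edge $jl$ of $\Gamma$, take a further cycle and divide it into two half-open arcs, one assigned to $j$ and one to $l$. Let $K$ be the disjoint union of these cycles and the complexes $K_j$.

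Let $V_j$ consist of $g_j$, $t_j$ and the arcs assigned to $j$. It is a regular multivector. Let $\V$ consist of the sets $V_j$ and singletons, and put $S=\{e_1,\ldots,e_r\}$. Singletons are critical, so a block for $S$ has the form $W_I=S\cup\bigcup_{j\in I}V_j$. If $I$ contains adjacent vertices, then their cycle carries an essential solution in $W_I$. If $I$ is independent, no path in $W_I$ enters any $V_j$ from outside, so $\inv(W_I)=S$. Thus the blocks for $S$ correspond to the independent sets of $\Gamma$. Under the field of singletons, put $S'=O_1\cup\cdots\cup O_r$, which is its own only block.

Consider a filtration $\bP\supseteq\bQ\subseteq\bP'$ of the second class for $S,S'$, where $\bP$ has block $W_I$. Its module splits over the components of $K$. Only the components $K_j$ can contribute a bar $[1,2]$, and each contributes at most one. The edge $e_j$ is not in $S'$ but has a vertex in $S'$, so $e_j\notin P'$ by \eqref{eq:pairs}. For $j\notin I$, the map $Z(\bQ)\to H_1(\bP)$ therefore vanishes on $K_j$. Hence $\rk(1,2)\le|I|$. Equality holds for the connecting pair $\hat\bP(W_I)\cap(S',\emptyset)=(S',\emptyset)$, because $O_j$ generates $H_1(\{e_j,g_j,t_j\})$. So in both classes $\mu(1,2)$ is the independence number of $\Gamma$. This number is NP-hard to approximate within $r^{1-\varepsilon}$ for every $\varepsilon>0$ \cite{Zu07}.

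Now let $\Gamma$ be a single edge, and consider the sequence $\{e_1\},S,S',O_2$. The second field is $\V$ and the others consist of singletons. We have shown that $\mu(2,3)=1$. Use $(\cl(e_1),\mo(e_1))$, $(S',\emptyset)$ and $(O_2,\emptyset)$ as connecting pairs. The choice $I=\{1\}$ gives $\mu(1,3)\ge1$, and $I=\{2\}$ gives $\mu(2,4)\ge1$. In a barcode with these counts, the only bar containing $[2,3]$ would contain $[1,4]$. But $\mu(1,4)=0$, because $e_1$ and $O_2$ lie in different components of $K$.
\end{proof}

\section{Conclusion}
\label{sec:conc}
Every sequence of isolated invariant sets has a canonical barcode, obtained by taking $W_i=S_i$ in Theorem~\ref{thm:main}. It needs no isolating sets, and it records exactly how much of the Conley index can be carried across each interval by intersecting index pairs with these blocks. The same holds for any enlarged blocks, while an optimum over all blocks need not exist.

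Several questions remain. The example in Theorem~\ref{thm:free} uses disconnected multivectors, and it would be useful to know natural classes of fields for which the best blocks can be found efficiently. We maximize in each dimension separately and do not address the interaction between dimensions. Finally, the estimate in Appendix~\ref{sec:stab} concerns bar counts. It is not a bound on the bottleneck distance, since a change at a single time can still divide a long bar.

\appendix
\section{Stability of the optimal barcode}
\label{sec:stab}
With push forward pairs, merging two singleton multivectors can break arbitrarily many bars, even if the invariant sets do not change. To see this, let $K=N$ be the tree with edges $x'x$, $xy$, $yu_j$ and $u_jv_j$ for $1\le j\le r$. Let $\V_1$ consist of $\{y,yu_1,\ldots,yu_r\}$ and singletons, and put $S_1=\{x'x,v_1,\ldots,v_r\}$. Let $\V_2$ consist of singletons, and put $S_2=\bigcup_j\cl(u_jv_j)$. The push forward pairs intersect in $(\{v_1,\ldots,v_r\},\emptyset)$, which gives $r$ bars $[1,2]$ in dimension zero. Now merge $\{x\}$ and $\{xy\}$ in $\V_1$. The intersection acquires all the vertices $u_j$. Since $u_j\in A$ and $v_j-u_j\in B$, no bar $[1,2]$ remains.

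The optimal barcode has $r$ such bars in both cases, because it depends only on the blocks. When the blocks do change, its bar counts move by an amount controlled by the size of the change.

\begin{theorem}
\label{thm:stab}
Let $W_1,\ldots,W_n$ and $W'_1,\ldots,W'_n$ be blocks under two sequences of multivector fields on $K$. Let $\opt$ and $\opt'$ count the bars of their optimal barcodes. Let $\Delta_i$ be the set of faces and cofaces of simplices in the symmetric difference of $W_i$ and $W'_i$. Then, for all $a\le b$,
\[
|\opt(a,b)-\opt'(a,b)|\le3\sum_{i=a}^b|\Delta_i| .
\]
\end{theorem}
\begin{proof}
Outside $\Delta_i$, the sets $\cl(W_i)$, $\hat P_i$ and $\hat E_i$ agree with their primed versions. So the subspace $G_i=G(\hat\bP(W_i))$ of $C_p(K)$ is turned into its primed version by adding or removing at most $|\Delta_i|$ spanning vectors. Likewise, $Z(\hat\bP(W_i))$ changes by at most $|\Delta_i|$ defining equations. This settles the case $a=b$.

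Let $a<b$, and take a maximizing filtration in the range of Proposition~\ref{prop:range}. The bounds $\bQ_i^\pm$ agree with their primed versions outside $\Delta_i\cup\Delta_{i+1}$. Since switches can be set independently, the primed range has a member in which $Q'_i$ and $Q_i$ have the same $p$-simplices outside this set. Then $Y_i=Z(\bQ_i)$ is turned into $Z(\bQ'_i)$ by adding or removing at most $|\Delta_i|+|\Delta_{i+1}|$ equations.

We have $\rk(a,b)=\dim L/(A+B)$, where
\[
L=\{(z_a,\ldots,z_{b-1})\mid z_i\in Y_i,\text{ and }z_{i-1}-z_i\in G_i\text{ for }a<i<b\},
\]
and where $A$ and $B$ are given by $z_a\in G_a$ and by $z_{b-1}\in G_b$. This expression makes sense for arbitrary subspaces $Y_i,G_i$ of $C_p(K)$. We claim that replacing one of them by a subspace of codimension one changes it by at most one.

For $G_a$ or $G_b$, only $A$ or $B$ changes, and it loses at most one dimension. In the other cases, either nothing changes, or $L$ is replaced by a hyperplane and $A,B$ by their intersections with it. Then $\dim L$ drops by one and $\dim(A+B)$ drops by zero, one or two. This proves the claim.

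The unprimed subspaces are turned into the primed ones by at most $3\sum_{i=a}^b|\Delta_i|$ such replacements and their inverses. Hence $\opt'(a,b)\ge\opt(a,b)-3\sum_{i=a}^b|\Delta_i|$, and the theorem follows by symmetry.
\end{proof}

\end{document}
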